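\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
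\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\BH}{\mathbb B(H)}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}

\title[Inclusions with prescribed intermediate algebras]{Inclusions of $C^*$-algebras with prescribed intermediate algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be any unital separable simple infinite-dimensional \Cs{} and $E$ any unital separable nuclear \Cs. We construct a $C^*$-irreducible inclusion $B\subseteq A$ whose intermediate \Cs s correspond bijectively to the unital subalgebras of $E$, and we compute their traces and $K$-theory. We then prove that every diagram of monotracial classifiable \Cs s indexed by a finite lattice occurs, with the same maps on $K$-theory, as the diagram of \emph{all} intermediate algebras of a $C^*$-irreducible inclusion. The same holds for unital UCT Kirchberg algebras.

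For example, any finite list of monotracial classifiable \Cs s is the list of strict intermediate algebras of an embedding of the Jiang--Su algebra into an AF-algebra. Also, the CAR algebra has a $C^*$-irreducible embedding into itself whose intermediate algebras are parametrized by all the subalgebras of $\cO_2$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Following R{\o}rdam, \cite{Rordam}, a unital inclusion $B\subseteq A$ is called $C^*$-irreducible if the lattice $\Int(B,A)$ of intermediate \Cs s has only simple members. This lattice can often be computed when a group governs the inclusion. See Izumi, \cite{Izumi}, and Cameron and Smith, \cite{CS}, for crossed products, and Kwa\'sniewski and Meyer, \cite{KM}, for regular inclusions. Echterhoff and R{\o}rdam, \cite{ER}, treated inclusions $A^H\subseteq A\rtimes_rG$ and discovered that the irrational rotation algebra $A_\theta$ lies between two AF-algebras. This settled \cite[Question 6.11]{Rordam}, and led them to ask whether $A_\theta$ could even be the only algebra in between, \cite[Remark 5.5]{ER}. Behind both questions lies an inverse problem. Which lattices occur, and which \Cs s can be placed at their vertices?

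Abstract lattices can be obtained from groups, by the theorem of Repnitskii and T\r uma, \cite{RT}, but the algebras are then crossed products made for the purpose. For a given algebra $A$, the closest results known to us are those of Suzuki, \cite{Suzuki1,Suzuki2,Suzuki3}. Among other things, he realized the two-element lattice when $A$ is simple and $\cO_\infty$-stable. In another direction, work of Glimm, Blackadar and Kirchberg, \cite{Glimm,Blackadar,Kirchberg}, shows that every separable exact \Cs{} is a subquotient of every \Cs{} not of type I, and Dadarlat, \cite{Dadarlat}, found non-nuclear subalgebras of AF-algebras with the same $K$-theory. These constructions do not describe the intermediate algebras.

Our first main result, Theorem~\ref{thm:galois}, is a theorem of Glimm type for inclusions. Given a unital separable simple infinite-dimensional \Cs{} $A$ and a unital separable nuclear \Cs{} $E$, there is a $C^*$-irreducible inclusion $B\subseteq A$ with
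\[
\Int(B,A)\cong\Int(\CC1,E).
\]
No exactness or regularity is required of $A$.

Our second main result, Theorem~\ref{thm:main}, concerns \emph{classifiable} algebras, meaning unital separable simple nuclear $\cZ$-stable \Cs s in the UCT class. Let $(A_x)$ be an increasing family of these, with a common unit, indexed by a finite lattice, and suppose that the inclusions identify their tracial states. This is automatic if all are monotracial or all are purely infinite. Then the embeddings can be changed, without changing the maps on $K$-theory and traces, so that the $A_x$ are distinct and are exactly the intermediate algebras of one inclusion. For finite lattices this solves the inverse problem in these two classes. In particular, $A_\theta$ can be the only algebra between two AF-algebras.

Our inclusions have infinite index, and indeed admit no conditional expectation. We therefore say nothing about the particular embedding in \cite[Remark 5.5]{ER}, nor about Watatani's problem, \cite{Watatani}, of which lattices occur at finite index.

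Section~\ref{sec:ample} constructs the representations from which the inclusions are made. Section~\ref{sec:irr} contains the first main theorem and the $K$-theory computation. The second main theorem is proved in Section~\ref{sec:diagrams}, and Section~\ref{sec:examples} gives examples.

\section{Ample representations}\label{sec:ample}

\noindent In this section and the next, $A$ is a unital separable simple infinite-dimensional \Cs, $E$ is a unital separable nuclear \Cs, and $D$ ranges over $\Int(\CC1,E)$.

Fix an irreducible representation $\sigma$ of $A$ on $H_\sigma$. Its image contains no non-zero compact operator. Put $H=H_\sigma$ and $\rho_0=\sigma\otimes1$, acting on the Hilbert module $H\otimes E$. If a unital $^*$-homomorphism $\iota\colon A\to E$ is given, we put instead
\begin{equation}\label{eq:iota}
H=\CC\oplus H_\sigma,\qquad \rho_0=\iota\oplus(\sigma\otimes1).
\end{equation}
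In both cases let $\cK=\cK(H)$ and
\[
\cM_D=\BH\otimes1+\cK\otimes D\ \subseteq\ \cN_D=(\cK\otimes D)^{**}=\BH\,\overline\otimes\,D^{**}.
\]
We call a unital $^*$-homomorphism $\rho\colon A\to\cM_E$ \emph{ample} if its normal extension $\bar\rho\colon A^{**}\to\cN_E$ is surjective. We shall deform $\rho_0$ into an ample representation by a sequence of almost central rotations, in the manner of Kishimoto, Ozawa and Sakai, \cite{KOS}.

\begin{lemma}\label{lem:isometry}
Let $F\subseteq A$ be finite, let $\eta>0$, and let $T,k,g\in\cK\otimes E$ be contractions. There are an isometry $V\in M(\cK\otimes E)$ and a contraction $b\in A$ such that
\[
\|[V,\rho_0(a)]\|<\eta\quad(a\in F),\qquad \|gV\|<\eta,\qquad \|k^*(V^*\rho_0(b)V-T)k\|<\eta .
\]
\end{lemma}

\begin{proof}
As $E$ is nuclear, $\rho_0\oplus(\sigma\otimes1)$ is approximately unitarily equivalent to $\sigma\otimes1$ by Kasparov's theorem, \cite[Theorem 6]{Kasparov}. Hence there is an adjointable isometry $W\colon H\otimes E\to H_\sigma\otimes E$ which intertwines $\rho_0$ and $\sigma\otimes1$ on $F$ within $\eta/2$. Choose a finite rank projection $P$ on $H_\sigma$ with $\|(1-P)Wk\|<\eta/8$, and put $T'=PWTW^*P\in\mathbb B(PH_\sigma)\otimes E$.

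By nuclearity there are unital completely positive maps $\varphi\colon E\to M_N$ and $\psi\colon M_N\to E$ with $\|(\id\otimes\psi\varphi)(T')-T'\|<\eta/4$. Positivity of the matrix $(\psi(e_{ij}))$ gives $\psi(e_{ij})=\sum_rc_{ri}^*c_{rj}$. After replacing $\varphi$ by $\varphi\otimes1_N$ and renaming, we may therefore assume that $\psi(e_{ij})=c_i^*c_j$, where $\sum_j c_j^*c_j=1$.

By Voiculescu's theorem, \cite{Voiculescu}, some unitary $(S_1,S_2,\dots)\colon H_\sigma^{\oplus\infty}\to H_\sigma$ intertwines $\sigma^{\oplus\infty}$ and $\sigma$ on $F$ within $\eta/2$. The isometries $S_j$ have orthogonal ranges, so after discarding finitely many we have $\|g(S_j\otimes1)\|<\eta/N$ for all $j$. Set
\[
V_1=\sum_{j=1}^NS_j\otimes c_j,\qquad V=V_1W,
\]
viewing $H_\sigma$ inside $H$. Then $V$ is an isometry satisfying the first two estimates.

Write $(\id\otimes\varphi)(T')=\sum t_{ij}\otimes e_{ij}$. The operator $\sum S_it_{ij}S_j^*$ is a contraction. By Kaplansky's density theorem there is a contraction $b\in A$ for which each $PS_i^*\sigma(b)S_jP$ is as close to $t_{ij}$ as we wish. We can thus make
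\[
PV_1^*(\sigma(b)\otimes1)V_1P=\sum_{i,j}PS_i^*\sigma(b)S_jP\otimes c_i^*c_j
\]
differ from $T'$ by less than $\eta/2$. The last expression in the lemma equals $(Wk)^*\big(V_1^*(\sigma(b)\otimes1)V_1-WTW^*\big)Wk$, and replacing $Wk$ by $PWk$ changes it by less than $\eta/2$.
\end{proof}

\begin{lemma}\label{lem:rotation}
Let $\rho'=\Ad u\circ\rho_0$ for a unitary $u\in1+\cK\otimes E$. Given a finite set $F\subseteq A$, $\ep>0$ and contractions $T,k\in\cK\otimes E$, there are a skew-adjoint $x\in\cK\otimes E$ and a contraction $b\in A$ such that
\[
\|[x,\rho'(a)]\|<\ep\quad(a\in F),\qquad \|k^*(e^{-x}\rho'(b)e^{x}-T)k\|<\ep .
\]
\end{lemma}

\begin{proof}
Conjugating by $u$, we may assume that $\rho'=\rho_0$. We may also assume that $F=F^*$. Let $\eta>0$. Take a positive contraction $g$ from a quasicentral approximate unit of $\cK\otimes E$ with $\|gk-k\|<\eta$ and $\|[g,\rho_0(a)]\|<\eta$ for $a\in F$. Let $V,b$ be as in Lemma~\ref{lem:isometry} and put $y=Vg-gV^*$. Then
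\[
\|[y,\rho_0(a)]\|\le4\eta\quad(a\in F),\qquad \|yk-Vk\|\le3\eta,\qquad\|yVk+k\|\le2\eta .
\]
So $\xi(t)=(\cos t)k+(\sin t)Vk$ satisfies $\|\xi'(t)-y\xi(t)\|\le5\eta$. Integrating the derivative of $e^{-ty}\xi(t)$ gives $\|e^{\pi y/2}k-Vk\|\le8\eta$. Take $x=\pi y/2$ and $\eta<\ep/17$.
\end{proof}

\begin{proposition}\label{prop:ample}
There is a point-norm continuous path $(\rho_s)_{s\in[0,1]}$ of unital $^*$-homomorphisms $A\to\cM_E$, starting at $\rho_0$, such that $\rho_1$ is ample and $\rho_s(a)-\rho_0(a)\in\cK\otimes E$ for all $s$ and $a$.
\end{proposition}

\begin{proof}
Let $(a_n)$ be dense in $A$. Let $(T_n)$ list a countable dense subset of the unit ball of $\cK\otimes E$, each element infinitely often, and let $P_n\in\cK\otimes1$ be projections increasing to $1$. Starting from $\rho^{(0)}=\rho_0$, use Lemma~\ref{lem:rotation} to choose $x_n$ and $b_n$ such that, with $\rho^{(n)}=\Ad e^{-x_n}\circ\rho^{(n-1)}$,
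\[
\|[x_n,\rho^{(n-1)}(a)]\|<2^{-n},\qquad \|P_n(\rho^{(n)}(b_n)-T_n)P_n\|<2^{-n}
\]
for $a\in\{a_1,\dots,a_n,b_1,\dots,b_{n-1}\}$. For these $a$ the path $\Ad e^{-tx_n}(\rho^{(n-1)}(a))$, $0\le t\le1$, has length less than $2^{-n}$. Hence the concatenation of these paths, parametrized by $[0,1)$, has a pointwise limit $\rho_1$, and $\|P_n(\rho_1(b_n)-T_n)P_n\|\le2^{1-n}$. Each $T_m$ is therefore a weak$^*$ limit of a subsequence of $(\rho_1(b_n))$. The image of $\bar\rho_1$ is weak$^*$ closed, so it equals $\cN_E$.
\end{proof}

\section{$C^*$-irreducible inclusions arising from ample representations}\label{sec:irr}

\noindent We now fix $\rho=\rho_1$ as in Proposition~\ref{prop:ample} and define
\[
A_D=\rho^{-1}(\cM_D),\qquad B=A_{\CC1}.
\]
Let $z\in A^{**}$ be the central support of $\bar\rho$, and identify $zA^{**}$ with $\cN_E$. Fix a state $\phi$ on $E$ and put $\delta(m)=m-(\id\otimes\phi)(m)\otimes1$ for $m\in\cN_E$. The map $\delta$ is weak$^*$ continuous and sends $\cM_E$ into $\cK\otimes E$. An element $m\in\cM_E$ lies in $\cM_D$ if and only if $\delta(m)\in\cK\otimes D$.

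\begin{theorem}\label{thm:galois}
Let $A$ be a unital separable simple infinite-dimensional \Cs{} and $E$ a unital separable nuclear \Cs. With the notation above:
\begin{enumerate}
\item $A_D^{**}=(1-z)A^{**}\oplus\cN_D$.
\item $D\mapsto A_D$ is a lattice isomorphism from $\Int(\CC1,E)$ onto $\Int(B,A)$.
\item The inclusion $B\subseteq A$ is $C^*$-irreducible.
\item Restriction of tracial states is a bijection $T(A)\to T(A_D)$, and $A_D$ is nuclear if and only if $A$ and $D$ are nuclear.
\end{enumerate}
\end{theorem}

\begin{proof}
(i). The bounded linear map
\[
q_D\colon A\to(\cK\otimes E)/(\cK\otimes D),\qquad q_D(a)=\delta(\rho(a))+\cK\otimes D,
\]
has kernel $A_D$. Its second transpose $A^{**}\to\cN_E/\cN_D$ is $a\mapsto\bar\rho(a)+\cN_D$, since these two weak$^*$ continuous maps agree on $A$. It is surjective by ampleness. Thus $q_D^*$ is bounded below and $q_D$ is surjective. By the closed range theorem, the weak$^*$ closure of $\ker q_D$ is $\ker q_D^{**}=(1-z)A^{**}\oplus\cN_D$.

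(ii). The surjection $q=q_{\CC1}$ maps $A_D$ onto $(\cK\otimes D)/(\cK\otimes1)$. Hence $A_D\subseteq A_{D'}$ if and only if $D\subseteq D'$. Let $C\in\Int(B,A)$. Since $C$ contains $\ker q$, the space $q(C)$ is closed, and so is its preimage in $\cK\otimes E$, namely
\[
\cL=(\rho(C)+\BH\otimes1)\cap(\cK\otimes E).
\]
This is a self-adjoint bimodule over $\rho(B)$, which is weakly dense in $\BH\otimes1$ by (i). By Kaplansky's density theorem $\cL$ is a $\BH$-bimodule. So $\cL=\cK\otimes D$ for a closed self-adjoint subspace $D\ni1$ of $E$. If $k=\rho(c)-m$ and $k'=\rho(c')-m'$ belong to $\cL$, with $c,c'\in C$ and $m,m'\in\BH\otimes1$, then
\[
kk'=(\rho(cc')-mm')-km'-mk'\in\cL .
\]
Thus $D$ is a \Cs, and $q(C)=q(A_D)$ gives $C=A_D$.

(iii). We show that each irreducible representation of $A_D$ is faithful. Its normal extension is supported on one of the two summands in (i). In the first case it is the restriction of a unital representation of the simple algebra $A$. In the second case it has the form $(\id\otimes\pi)\circ\rho$ for a unital representation $\pi$ of $D$. Suppose it kills $a$, and write $\rho(a)=m\otimes1+k$ with $k\in\cK\otimes D$. Then $m\otimes1\in\cK\otimes\pi(D)$, so $m$ is compact. Hence $a$ is killed by the unital $^*$-homomorphism $A\to\cM_E/(\cK\otimes E)=\BH/\cK$, and $a=0$.

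(iv). Tracial states are the normal tracial states of the bidual, and these vanish on the properly infinite summand $\cN_D$. A \Cs{} is nuclear if and only if its bidual is injective. Both claims now follow from (i), applied to $D$ and to $E$.
\end{proof}

\begin{remark}
There is no conditional expectation $\Phi\colon A_{D'}\to A_D$ when $D\subsetneq D'$. Indeed, (i) would give $(1-z)\Phi(a)=\Phi^{**}((1-z)a)=(1-z)a$. The separable simple unital infinite-dimensional algebra $B$ has inequivalent irreducible representations, so $B^{**}$ is not a factor and $z\ne1$. Simplicity of $A$ then forces $\Phi(a)=a$.
\end{remark}

\noindent We turn to $K$-theory. For \Cs s $C'\subseteq C$, let $K_*(C,C')$ be the $K$-theory of the mapping cone $\{f\in C_0((0,1],C):f(1)\in C'\}$. It forms a natural six-term exact sequence with $K_*(C')$ and $K_*(C)$. An ideal $I$ of $C$ gives a short exact sequence of mapping cones, and hence an exact sequence
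\begin{equation}\label{eq:pairs}
\cdots\to K_*(I,I\cap C')\to K_*(C,C')\to K_*\big(C/I,\,C'/(I\cap C')\big)\to\cdots .
\end{equation}
The first map shown is an isomorphism if $C=C'+I$, and the second if $I\subseteq C'$. In particular $K_*(\cM_E,\cM_D)\cong K_*(\cK\otimes E,\cK\otimes D)\cong K_*(E,D)$.

Let $\cR_D$ be the \Cs{} of sequences $(m_n\otimes1+k_n)_n$, where $(m_n)$ converges $^*$-strongly in $\BH$ and $(k_n)$ converges in norm in $\cK\otimes D$. Equivalently, $\cR_D$ consists of the sequences $(x_n)$ in $\cM_D$ with a strict limit $x\in\cM_D$ such that $\|\delta(x_n)-\delta(x)\|\to0$. Put
\[
\cS_D=\{(a_n)\in\ell^\infty(A_D):(\rho(a_n))\in\cR_D\},
\]
and let $\lambda\colon\cS_E\to\cM_E$ be the $^*$-homomorphism sending $(a_n)$ to the limit of $\rho(a_n)$.

\begin{lemma}\label{lem:lambda}
The map $\lambda$ is surjective, and $\lambda^{-1}(\cM_D)=\cS_D+c_0(A)$.
\end{lemma}

\begin{proof}
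Given $x\in\cM_E$, ampleness provides a bounded net $(a_i)$ in $A$ with $\rho(a_i)\to x$ weak$^*$. For each projection $P\in\cK\otimes1$, the triples $(\rho(a_i)P,P\rho(a_i),\delta\rho(a_i))$ converge weakly to $(xP,Px,\delta(x))$ in the Banach space $(\cK\otimes E)^3$. Convex combinations approximate this limit in norm, and letting $P$ increase to $1$ we obtain a preimage of $x$. If $\lambda((a_n))\in\cM_D$, then $q_D(a_n)\to0$. Since $q_D$ is surjective, the open mapping theorem gives $\operatorname{dist}(a_n,A_D)\to0$.
\end{proof}

\noindent The next result is an excision theorem of the kind developed by Putnam, \cite{Putnam}.

\begin{proposition}\label{prop:excision}
The map $\rho_*\colon K_*(A,A_D)\to K_*(\cM_E,\cM_D)\cong K_*(E,D)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $N=\ker\lambda$. By Lemma~\ref{lem:lambda}, $\lambda(\cS_D)=\cM_D$ and $N=(N\cap\cS_D)+c_0(A)$. Hence $K_*(N,N\cap\cS_D)\cong\bigoplus_nK_*(A,A_D)$. The coordinate evaluations $\ev_n$ show that this group injects into $K_*(\cS_E,\cS_D)$. So \eqref{eq:pairs} becomes
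\[
0\to\bigoplus_nK_*(A,A_D)\to K_*(\cS_E,\cS_D)\xrightarrow{\ \lambda_*\ }K_*(\cM_E,\cM_D)\to0 .
\]
Suppose $\rho_*(\zeta)=0$. The image of $\zeta$ under the inclusion of constant sequences then lies in the direct sum. All its coordinates equal $\zeta$, so $\zeta=0$.

Next, $\cR_E$ is the sum of $\cR_D$ and the ideal $C(\NN\cup\{\infty\},\cK\otimes E)$. By \eqref{eq:pairs} and continuity of $K$-theory, $K_*(\cR_E,\cR_D)$ is the group of eventually constant sequences in $K_*(E,D)$. It follows that each $\xi\in K_*(\cS_E,\cS_D)$ satisfies $\lambda_*(\xi)=\rho_*(\ev_{n*}\xi)$ for large $n$. As $\lambda_*$ is onto, so is $\rho_*$.
\end{proof}

\begin{theorem}\label{thm:K}
\leavevmode
\begin{enumerate}
\item In the case \eqref{eq:iota} there is a six-term exact sequence, natural in $D$,
\[
\cdots\to K_*(A_D)\to K_*(A)\oplus K_*(D)\xrightarrow{\ \iota_*-\mathrm{incl}_*\ }K_*(E)\to\cdots .
\]
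The map $K_*(A_D)\to K_*(A)$ is induced by the inclusion, and $[1]\mapsto([1],[1])$.
\item If $A$, $D$ and $E$ are nuclear and satisfy the UCT, then so does $A_D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\cA=\rho(A)+\cK\otimes E$ and $\cA_D=\cA\cap\cM_D$. Then $\cA_D$ is an extension of $A$ by $\cK\otimes D$, and $\cA=\cA_D+\cK\otimes E$. For $s\in\{0,1\}$ let
\[
P^s_D=\{(a,f)\in A\oplus C([0,1],\cA):f(0)=\rho_s(a),\ f(1)\in\cA_D\}.
\]
By \eqref{eq:pairs}, evaluation at $1$ gives $K_*(P^s_E,P^s_D)\cong K_*(\cA,\cA_D)\cong K_*(E,D)$.

(i). Let $Q_D=\{(a,g)\in A\oplus C([0,1],E):g(0)=\iota(a),\ g(1)\in D\}$. This is an extension of $A\oplus D$ by $C_0((0,1),E)$, so the assertion holds with $Q_D$ in place of $A_D$. Consider the unital $^*$-homomorphisms
\[
A\to P^0_E,\ a\mapsto\big(a,(\rho_s(a))_s\big),\qquad Q_E\to P^0_E,\ (a,g)\mapsto\big(a,g\oplus(\sigma(a)\otimes1)\big).
\]
They commute with the projections onto $A$, which are homotopy equivalences, so both are isomorphisms on $K$-theory. They send $A_D$ and $Q_D$ into $P^0_D$, and they induce isomorphisms of the relative groups. For the first map this is Proposition~\ref{prop:excision}. For the second, note that $Q_E=Q_D+C_0((0,1],E)$, and that on this ideal the map to $\cA$ is evaluation at $1$ followed by a corner embedding $E\to\cK\otimes E$. The five lemma now gives $K_*(A_D)\cong K_*(P^0_D)\cong K_*(Q_D)$.

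(ii). The algebra $P^1_D$ is an extension of $A\oplus\cA_D$ by $C_0((0,1),\cA)$, so it is nuclear and satisfies the UCT. It contains $A_D$ as the constant paths. Write $C_\infty=\ell^\infty(C)/c_0(C)$. By the theorem of Barlak and Szab\'o, \cite[Lemma 2.2 and Theorem 2.10]{BS}, it suffices to find a $^*$-homomorphism $P^1_D\to((A_D)_\infty)_\infty$ extending the canonical embedding of $A_D$.

Choose a separable subalgebra $\cS\subseteq\cS_E$ containing the constant sequences, with $\lambda(\cS)=\cA$, and let $N_0=\cS\cap\ker\lambda$. A quasicentral approximate unit of $N_0$ defines a positive contraction $h\in(N_0)_\infty$ which commutes with $\cS$ and acts as a unit on $N_0$. The $^*$-homomorphism
\[
\Psi\colon C([0,1])\otimes\cS\to\cS_\infty,\qquad g\otimes x\mapsto g(1-h)x,
\]
vanishes on $C_0((0,1],N_0)$. Given $(a,f)\in P^1_D$, lift $f$ to a path $\tilde f$ in $\cS$ with $\tilde f(0)=a$. The element $\Psi(\tilde f)$ does not depend on the lift, so $(a,f)\mapsto\Psi(\tilde f)$ is a $^*$-homomorphism, equal to the identity on $A_D$. Since $\Psi(\tilde f)-\tilde f(1)\in(N_0)_\infty$, it takes values in $(\lambda^{-1}(\cM_D))_\infty$. Finally, by Lemma~\ref{lem:lambda} the quotient map $\ell^\infty(A)\to A_\infty$ sends $\lambda^{-1}(\cM_D)$ into $(A_D)_\infty$.
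\end{proof}

\section{A Galois correspondence with prescribed intermediate algebras}\label{sec:diagrams}

\noindent Let $L$ be a finite lattice with least element $0$ and greatest element $1$. An \emph{$L$-diagram} is a family $(A_x)_{x\in L}$ of \Cs s with $A_x\subseteq A_y$ whenever $x\le y$. Repetitions are allowed, and nothing is assumed about intersections or generation. We call the diagram \emph{complete} if $x\mapsto A_x$ is a lattice isomorphism onto $\Int(A_0,A_1)$.

We first construct complete diagrams with given $KK$-theory, and then insert them for $E$ in Section~\ref{sec:irr}. The first lemma lets us discard all intermediate algebras which fail to be invariant under a family of maps. It uses Pimsner's Toeplitz algebras, \cite{Pimsner}, and obtains pure infiniteness as in Kumjian's paper \cite{Kumjian}.

\begin{lemma}\label{lem:toeplitz}
Let $C_0\subseteq C_1$ be a unital inclusion of separable \Cs s, $\cX$ a countably generated Hilbert $C_0$-module, and $\alpha$ a unital representation of $C_1$ on $\cX\otimes_{C_0}C_1$. Call $D\in\Int(C_0,C_1)$ \emph{invariant} if $\langle\xi,\alpha(D)\eta\rangle\subseteq D$ for all $\xi,\eta\in\cX$, and suppose that $C_0$ is invariant.

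Then there are separable unital purely infinite simple \Cs s $\cT_D\supseteq D$ such that $D\mapsto\cT_D$ is an order isomorphism from the invariant algebras onto $\Int(\cT_{C_0},\cT_{C_1})$. Each inclusion $D\subseteq\cT_D$ is a $KK$-equivalence, and $\cT_D$ is nuclear if $D$ is.
\end{lemma}

\begin{proof}
Add to $\alpha$ three representations on $\ell^2\otimes C_1$: two copies of $1\otimes\id$, and $\gamma\otimes1$ with $\gamma$ faithful and unital. This does not change the invariant algebras. By the stabilization theorem, \cite[Theorem 2]{Kasparov}, the original module and the first copy together form a free module. So we may assume that $\cX$ has an orthonormal basis $(\xi_i)$ which includes the standard bases of the last two summands.

Let $s_i$ be the creation operator of $\xi_i$ on the Fock module of $\cX\otimes_{C_0}C_1$. The Fock module has an orthonormal basis indexed by finite words, so an operator $T$ on it has matrix entries $T_{\mu\nu}\in C_1$. For invariant $D$ put $\cT_D=C^*(D,s_1,s_2,\dots)$. This is the Toeplitz algebra of the correspondence $\cX\otimes_{C_0}D$, and it is the closed span of the sets $s_\mu Ds_\nu^*$. The $KK$-equivalence is \cite[Theorem 4.4]{Pimsner}, and nuclearity is \cite[Theorem 7.2]{Katsura}.

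Let $v_1,v_2,\dots$ be those $s_i$ which belong to the second copy of $1\otimes\id$. Checking on spanning elements gives $v_k^*Tv_k\to T_{\emptyset\emptyset}$, whence
\begin{equation}\label{eq:entries}
T_{\mu\nu}=\lim_kv_k^*s_\mu^*Ts_\nu v_k,\qquad T\in\cT_{C_1}.
\end{equation}
If $T$ is positive and non-zero, then some $T_{\mu\mu}\ne0$, and $s_j^*T_{\mu\mu}s_j$ is a non-zero scalar for some $j$ belonging to $\gamma\otimes1$. By \eqref{eq:entries}, $w^*Tw$ is invertible for some $w\in\cT_{C_0}$. So each $\cT_D$ is purely infinite and simple.

We claim that $\cT_D$ consists of all $T\in\cT_{C_1}$ with entries in $D$. One inclusion is clear. For the other, Fej\'er's theorem for the gauge action reduces us to homogeneous $T$. Taking adjoints and writing $T=(Ts_1^{*m})s_1^m$ reduces us to degree zero. Let $T_n$ be the restriction of $T$ to words of length $n$, and put $k_0=T_0$ and $k_n=T_n-T_{n-1}\otimes1$. Then $k_n$ is a compact matrix over $C_1$, as one checks on spanning elements, and its entries lie in $D$ by invariance. Therefore
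\[
\Theta_N(T):=\sum_{n\le N}\ \sum_{|\mu|=|\nu|=n}s_\mu(k_n)_{\mu\nu}s_\nu^*=T_0\oplus\dots\oplus T_N\oplus(T_N\otimes1)\oplus\cdots
\]
lies in $\cT_D$. The maps $\Theta_N$ are contractive and eventually fix each spanning element of degree zero. So $\Theta_N(T)\to T$, which proves the claim.

In particular $\cT_D\cap C_1=D$. Conversely, let $\mathcal D\in\Int(\cT_{C_0},\cT_{C_1})$. Then $D=\mathcal D\cap C_1$ is invariant, because $s_i^*ds_j=\langle\xi_i,\alpha(d)\xi_j\rangle$. By \eqref{eq:entries} all elements of $\mathcal D$ have entries in $D$, so $\mathcal D=\cT_D$.
\end{proof}

\noindent Now let $(A_x)$ be an $L$-diagram of non-zero separable nuclear \Cs s. We replace it by a diagram of ideals. Let $Y=\{y\in\RR^L:\sum_ky_k=1\}$. For $y\in Y$ the set $S(y)=\{k\in L:y_k\ge1/|L|\}$ is non-empty. Let $\ell(y)$ be its meet and $u(y)$ its join. For $G\subseteq L$ the set $W_G=\{y:S(y)\subseteq G\}$ is open and convex, and it contains the basis vector $e_k$ for each $k\in G$. In particular $\{y:u(y)\le x\}$ is open. Put
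\[
I_x=\{f\in C_0(Y,A_1): f(y)\in A_{\ell(y)}\text{ for all }y,\text{ and }f(y)=0\text{ unless }u(y)\le x\}.
\]

\begin{lemma}\label{lem:ideals}
Each $I_x$ is a nuclear ideal of $I_1$, and the inclusion $I_x\subseteq C_0(Y,A_x)$ is a $KK$-equivalence.
\end{lemma}

\begin{proof}
List the interval $[0,x]$ as $j_1=x,j_2,\dots$, with larger elements before smaller ones. The open sets $\bigcup_{i\le m}W_{[j_i,x]}$ filter $I_x$ by ideals. The subquotients are $C_0(Y_j,A_j)$ for $j\le x$, where
\[
Y_j=\{y:\ell(y)=j,\ u(y)\le x\}=W_{[j,x]}\setminus\bigcup_{j<j'\le x}W_{[j',x]} .
\]
So $I_x$ is nuclear. For $j<x$, both $W_{[j,x]}$ and the union are open and star-shaped about $e_x$. An open inclusion of one such set in another, both being copies of Euclidean space, induces a $KK$-equivalence. Hence $C_0(Y_j,A_j)$ is $KK$-contractible for $j<x$. It follows that the inclusion of $C_0(W_{\{x\}},A_x)$ in $I_x$ is a $KK$-equivalence. So is its inclusion in $C_0(Y,A_x)$.
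\end{proof}

\noindent To force the joins of $L$ we use a version, with parameters, of the graph construction in Pudl\'ak's proof, \cite{Pudlak}, of the Gr\"atzer--Schmidt theorem. An \emph{$L$-space} is a set with a symmetric $L$-valued function $d$ such that $d(v,v)=0$ and $d(v,v'')\le d(v,v')\vee d(v',v'')$.

Let $X,Z$ be $L$-spaces, and let $s,t\in X$ and $p,q\in Z$ satisfy $d(s,t)\le d(p,q)$. To \emph{attach a cell} is to form $X\sqcup(Z\times\{1,2,3\})$ and to link the pairs
\[
s\sim(p,1),\qquad(q,1)\sim(p,2),\qquad(q,2)\sim(p,3),\qquad(q,3)\sim t .
\]
A path is a finite sequence of steps, each inside one of the four pieces or across a link. Its length is the join of the lengths of its steps, links having length $0$.

\begin{lemma}\label{lem:cell}
Between any two points there is a path of least length. This length makes the union an $L$-space containing the four pieces isometrically.
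\end{lemma}

\begin{proof}
The pieces form a cycle. Given two points, choose a copy of $Z$ containing neither. A visit of a path to this copy can be omitted if it enters and leaves by the same link. Otherwise it has length at least $d(p,q)$, and it can be replaced by the route the other way round the cycle, which has length $d(p,q)$. So we may delete this copy. What remains is a string of three pieces. There the direct path through the intervening links has least length, by the triangle inequality.
\end{proof}

\noindent Given a countable $L$-space $Z$, we define $L$-spaces $X_c^0\subseteq X^1_c\subseteq\cdots$ for each $c\in L$, with union $(X_c,d_c)$. The space $X_c^0$ has two points at distance $c$. The space $X_c^{n+1}$ arises from $X_c^n$ by attaching, one after another, a cell for each label
\[
\kappa=(n,s,t,p,q,\epsilon),\qquad s,t\in X_c^n,\quad p,q\in Z,\quad d_c(s,t)\le d(p,q),\quad\epsilon\in\{0,1\}.
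\]
We identify points with the same labels for different $c$. By induction, $c'\le c$ implies that $X_c^n\subseteq X^n_{c'}$ and $d_{c'}\le d_c$. Write $X^n$ and $X$ for the largest of these sets, namely those with $c=0$.

The construction takes isometric inclusions $Z\subseteq Z'$ to isometric inclusions, and it commutes with increasing unions. Let $Z_0$ be a finite $L$-space containing, for all $a,b\in L$, a triangle with sides $a$, $b$ and $a\vee b$. Let $Z_{m+1}$ be the disjoint union of $Z_0$ and the spaces $X_c$ built from $Z_m$, with distance $1$ between different components. Inductively $Z_m\subseteq Z_{m+1}$. From now on we take $Z=\bigcup_mZ_m$. It contains $Z_0$, and there are isometric embeddings
\[
\theta_c\colon X_c\to Z,\qquad c\in L .
\]

Let $\Omega=Y\times\prod_{n\ge0}[0,1]$. For $\omega=(y,r)\in\Omega$, define $X_\omega\subseteq X_{u(y)}$ recursively. It contains $X^0$, and it contains a cell $(n,s,t,p,q,\epsilon)$ of $X_{u(y)}$ exactly when $s,t\in X_\omega$ and $r_n\ne\epsilon$. Put
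\[
O_x(v,w)=\{\omega=(y,r):v,w\in X_\omega,\ d_{u(y)}(v,w)\le x\},\qquad v,w\in X.
\]
Membership of this set means that $u(y)$ lies in a certain down-set of $L$ and that finitely many conditions $r_m\ne\epsilon$ hold. So the set is open. If $v,w\in X^n$, only coordinates $m<n$ are involved. A cell $\kappa=(n,s,t,p,q,\epsilon)$ belongs to $X_\omega$ precisely for $\omega$ in
\[
V_\kappa=O_{d(p,q)}(s,t)\cap\{r_n\ne\epsilon\}.
\]
View $R=I_1\otimes C(\prod_n[0,1])$ as an algebra of $A_1$-valued functions on $\Omega$, and let $R(O)$ be the ideal of functions vanishing outside an open set $O$. Define
\[
J_x=\{b\in R\otimes\cK(\ell^2X):b_{vw}\in R(O_x(v,w))\text{ for all }v,w\in X\}.
\]
By the triangle inequality $(J_x)$ is an $L$-diagram of \Cs s, and $J_0$ contains an approximate unit for $J_1$. Evaluating the off-diagonal entry over $X^0$ at $y=e_x$ shows that $J_x\subseteq J_{x'}$ only if $x\le x'$.

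\begin{lemma}\label{lem:JK}
The algebras $J_x$ are nuclear. If $A_1$ is $KK$-contractible, there are invertible elements of $KK^{|L|}(J_x,A_x)$ compatible with the inclusions.
\end{lemma}

\begin{proof}
Let $J_x^n$ be the corner of $J_x$ over $X^n$. Call a point $v$ of a cell $\kappa=(n,s,t,p,q,\epsilon)$ \emph{tied} if a path through this cell, of length at most $x$, joins it to $s$ or to $t$. This does not depend on $\omega$. A point which is not tied is within distance $x$ only of untied points of the same cell. So
\[
J_x^{n+1}=J'\oplus\bigoplus_\kappa J^\kappa,
\]
where $J'$ is the corner over $X^n$ and the tied points, and $J^\kappa$ is the corner over the untied points of $\kappa$. For tied $v$, the set $O_x(v,v)$ equals $O_x(v,s)$ or $O_x(v,t)$. Thus $J^n_x$ is a full corner of $J'$. Each $J^\kappa$ is a nuclear algebra with the tensor factor $C_0([0,1]\setminus\{\epsilon\})$, coming from $r_n$, so it is contractible. Hence $J_x^n\subseteq J_x^{n+1}$ is a $KK$-equivalence of nuclear algebras. By the Milnor sequence, so is $J^0_x\subseteq J_x$.

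The algebra $J_x^0$ is naturally homotopy equivalent to $\left(\begin{smallmatrix}I_1&I_x\\I_x&I_1\end{smallmatrix}\right)$. The lower right entry maps this algebra onto $I_1/I_x$, and the kernel contains $I_1$ as a full corner. If $A_1$ is $KK$-contractible, then so is $I_1$. In that case the quotient map and the class in $KK^1(I_1/I_x,I_x)$ of the extension $I_x\subseteq I_1$ are both invertible, and they are natural in $x$. Conclude by Lemma~\ref{lem:ideals} and Bott periodicity, as $\dim Y=|L|-1$.
\end{proof}

\noindent Represent $A_1$ faithfully on a separable Hilbert space $H_0$. Choose a countable set $\Omega_0\subseteq\Omega$ which is dense in each of the sets $\{(y,r):u(y)=c\}$. Suppose we are given $\omega=(y,r)\in\Omega_0$, a cell $\kappa$ of $X$ and $i\in\{1,2,3\}$. Let $\theta\colon X_{u(y)}\to X$ be $\theta_{u(y)}$ followed by the inclusion of $Z$ as the $i$th copy in $\kappa$. The matrix unit $e_{\theta v,\theta w}$ is a multiplier of $J_x$ whenever $d_{u(y)}(v,w)\le x$. Therefore
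\begin{equation}\label{eq:operation}
b\mapsto\sum_{v,w}b_{vw}(\omega)\otimes e_{\theta v,\theta w}
\end{equation}
defines a representation of $J_1$, and so a unital representation of the unitization $\tilde J_1$, on $H_0\otimes J_1=(H_0\otimes J_0)\otimes_{\tilde J_0}\tilde J_1$. Let $\alpha$ be the direct sum of these countably many representations.

\begin{lemma}\label{lem:invariant}
The $\alpha$-invariant algebras between $\tilde J_0$ and $\tilde J_1$ are exactly the $\tilde J_x$.
\end{lemma}

\begin{proof}
Each $\tilde J_x$ is invariant by the observation preceding \eqref{eq:operation}. Conversely, let $J_0\subseteq J\subseteq J_1$ with $\tilde J$ invariant. Call a pair of points of $Z$ \emph{good} if $R(V_\kappa)\otimes e_{vw}\subseteq J$ whenever $(v,w)$ is the image of that pair in one of the three copies of $Z$ in a cell $\kappa$. Goodness is transitive.

First, if $(p,q)$ is good, then $J_{d(p,q)}\subseteq J$. Indeed, let $s,t\in X^n$ and let $f\in R(O_{d(p,q)}(s,t))$ be non-zero. Then $f=r_nf+(1-r_n)f$, and the two terms lie in $R(V_\kappa)$ for the two cells $\kappa=(n,s,t,p,q,\epsilon)$. Write each term as a product of seven elements of $R(V_\kappa)$ and follow the path from $s$ to $t$ through $\kappa$. Its four links give elements of $J_0$, and its three remaining steps give elements of $J$. So $f\otimes e_{st}\in J$.

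Second, suppose $J_a,J_b\subseteq J$. Then all pairs at distance $a$ or $b$ are good. By the choice of $Z_0$, some pair at distance $a\vee b$ is good, so $J_{a\vee b}\subseteq J$. Hence there is a largest $x$ with $J_x\subseteq J$.

Finally, let $b\in J$ and suppose that $b_{vw}(\omega)\ne0$, where $\omega=(y,r)$. Put $c=u(y)$. By continuity $b_{vw}$ is also non-zero at a point of $\Omega_0$ with the same value of $c$. Take coefficients of the corresponding representations \eqref{eq:operation} between vectors $\xi\otimes fe_{\theta v,\theta v}$ and $\eta\otimes f'e_{\theta w,\theta w}$, with $f,f'\in R(V_\kappa)$. Invariance shows that $(\theta_cv,\theta_cw)$ is good. Thus $d_c(v,w)\le x$, that is, $\omega\in O_x(v,w)$. This proves that $b\in J_x$.
\end{proof}

\begin{proposition}\label{prop:kirchberg}
For each $L$-diagram $(A_x)$ of non-zero separable nuclear \Cs s there are a complete $L$-diagram $(E_x)$ of Kirchberg algebras with a common unit and $KK$-equivalences between $E_x$ and $\CC\oplus A_x$ compatible with the inclusions.
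\end{proposition}

\begin{proof}
Embed $A_1$ in $\cO_2$, by \cite{KP}, and adjoin to $L$ a new greatest element carrying $\cO_2$. Suspend all algebras if the enlarged lattice has an odd number of elements. Lemma~\ref{lem:JK} then gives compatible $KK$-equivalences between $\tilde J_x$ and $\CC\oplus A_x$. Apply Lemmas~\ref{lem:invariant} and~\ref{lem:toeplitz}, put $E_x=\cT_{\tilde J_x}$, and discard the new element.
\end{proof}

\noindent Two further results are needed. By the theorem of Zacharias and Zsid\'o, see \cite[Theorem 2.2]{Rordam}, the map $C\mapsto C\otimes\cZ$ is a bijection $\Int(B,A)\to\Int(B\otimes\cZ,A\otimes\cZ)$ for every unital inclusion. By the classification theorem, see \cite{CGSTW} and the references there, an isomorphism between the invariants $(K_0,[1],K_1,T)$ of classifiable algebras which respects the pairing of $K_0$ with $T$ is induced by a $^*$-isomorphism. Tensoring by $\cZ$ does not change this invariant.

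\begin{theorem}\label{thm:main}
Let $L$ be a finite lattice and $(A_x)$ an $L$-diagram of classifiable \Cs s with a common unit. Suppose that the restriction map $T(A_1)\to T(A_x)$ is bijective for every $x$. Then there are a $C^*$-irreducible inclusion $B_0\subseteq B_1$, a lattice isomorphism
\[
L\to\Int(B_0,B_1),\qquad x\mapsto B_x,
\]
and $^*$-isomorphisms $A_x\cong B_x$ which intertwine the maps induced by the inclusions on $K$-theory and on traces.
\end{theorem}

\begin{proof}
Let $(E_x)$ be given by Proposition~\ref{prop:kirchberg}. These algebras satisfy the UCT, and $K_*(E_x)=K_*(\CC)\oplus K_*(A_x)$, naturally in $x$. Since $E_0$ is purely infinite and simple, the class $(0,[1])$ is represented by a full projection in $E_0$. Compression by this projection preserves completeness, by \cite[Lemma 4.5]{ER}. So we may assume that the unit of $E_0$ has class $(0,[1])$.

The inclusion $A_1\to\CC\oplus A_1$ now gives a unit-preserving class in $KK(A_1,E_1)$. By the Kirchberg--Phillips existence theorem, \cite{Phillips}, it is represented by a unital $^*$-homomorphism $\iota\colon A_1\to E_1$. Apply Section~\ref{sec:irr} to $A=A_1$, $E=E_1$ and $\iota$, and put $C_x=A_{E_x}$. By Theorems~\ref{thm:galois} and~\ref{thm:K}, $(C_x)$ is a complete diagram of simple nuclear \Cs s in the UCT class, with $C_1=A_1$ and $T(C_x)\cong T(A_1)$.

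The map $K_*(A_1)\oplus K_*(E_x)\to K_*(E_1)$ of Theorem~\ref{thm:K} is surjective. Writing $j$ for the inclusion $A_x\subseteq A_1$, we get
\[
K_*(C_x)\cong\{(\xi,(n,\eta)):(0,\xi)=(n,j_*\eta)\}\cong K_*(A_x).
\]
This isomorphism is natural in $x$, preserves the unit, and commutes with the maps to $K_*(A_1)$. All tracial states on $C_x$ and on $A_x$ are restricted from $A_1$, so the pairings agree as well. Take $B_x=C_x\otimes\cZ$ and apply the two results quoted above.
\end{proof}

\section{Examples}\label{sec:examples}

\noindent We begin with an arbitrary ambient algebra and then specialize to classifiable ones.

\begin{corollary}
Let $A$ be a unital separable simple infinite-dimensional \Cs.
\begin{enumerate}
\item Every algebraic lattice with countably many compact elements, and in particular every finite lattice, is isomorphic to $\Int(B,A)$ for some $C^*$-irreducible inclusion $B\subseteq A$.
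\item $A$ has a maximal proper sub-\Cs{} which is simple, unital and non-nuclear.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:galois}, $\Int(A_D,A)\cong\Int(D,E)$. For (i), the lattice is an interval $[\Lambda,\Gamma]$ in the subgroup lattice of a countable locally finite group, by \cite{RT}. Let $\Gamma$ act by the shift on $U=\bigotimes_{\Gamma\times\NN}M_2$. This action is outer, so \cite[Theorem 3.5]{CS} applies to $D=U\rtimes\Lambda$ and $E=U\rtimes\Gamma$. For (ii), take Suzuki's inclusion, \cite{Suzuki1}, of a non-nuclear reduced group \Cs{} as a maximal subalgebra of a nuclear crossed product.
\end{proof}

\noindent Thus every nuclear algebra $A$ as above, the CAR algebra for instance, is a minimal ambient nuclear \Cs{} of a non-nuclear one. For Kirchberg algebras this is due to Suzuki, \cite{Suzuki3}, with additional rigidity.

\begin{corollary}
Every classifiable \Cs{} $A$ has a $C^*$-irreducible subalgebra $B\cong A$ such that $\Int(B,A)$ is isomorphic to the lattice of all sub-\Cs s of $\cO_2$.
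\end{corollary}

\begin{proof}
Let $E=\CC\oplus\cO_2$. Its unital subalgebras are the unitizations of the subalgebras of $\cO_2$, and $K_*(E,\CC1)=0$. By Section~\ref{sec:irr}, the algebra $A_{\CC1}$ is simple and nuclear, it satisfies the UCT, and its inclusion in $A$ is an isomorphism on $K$-theory and traces. Tensor by $\cZ$ and use the classification theorem.
\end{proof}

\noindent By \cite{KP}, the intermediate lattice of \emph{every} inclusion of separable exact \Cs s is an interval in the lattice of this one inclusion.

\begin{corollary}
Let $D_1,\dots,D_n$ be monotracial classifiable \Cs s. There is a $C^*$-irreducible embedding of $\cZ$ into an AF-algebra with exactly $n$ strict intermediate \Cs s, isomorphic to $D_1,\dots,D_n$ respectively. The same holds for unital UCT Kirchberg algebras $D_i$ and an embedding of $\cO_\infty$ into $\cO_2$.
\end{corollary}

\begin{proof}
Let $L$ consist of a least element, a greatest element and $n$ incomparable elements. Place $\cZ$ at the bottom and the algebras $\cZ\otimes D_i\cong D_i$ in the middle. At the top place a simple monotracial AF-algebra containing $\cZ\otimes D_1\otimes\dots\otimes D_n$ unitally, which exists by \cite[Theorem A]{Schafhauser}. Apply Theorem~\ref{thm:main}. In the purely infinite case use $\cO_\infty$ and \cite{KP} instead.
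\end{proof}

\begin{example}
For irrational $\theta$, the two ends of the chain $A_\theta^{\ZZ_3}\subseteq A_\theta\subseteq A_\theta\rtimes\ZZ_3$ are simple monotracial AF-algebras, by \cite{ELPW}. Theorem~\ref{thm:main} gives a new embedding of the first into the last which is $C^*$-irreducible and has exactly one strict intermediate algebra, a copy of $A_\theta$. So the phenomenon envisaged in \cite[Remark 5.5]{ER} occurs, and for the same two AF-algebras. Similarly, a constant diagram shows that each finite lattice occurs for an inclusion all of whose intermediate algebras are isomorphic to $A_\theta$.
\end{example}

\begin{question}
Does Theorem~\ref{thm:main} hold without the assumption on traces? By Theorem~\ref{thm:galois}(i), our construction never alters the finite part of the bidual, so a different method would be needed.
\end{question}

\end{document}
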